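\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\newtheorem{Claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\title{Reputation against Several Long-Lived Opponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent We ask whether a patient player can profit from a reputation when he faces several long-lived opponents who can reward and punish one another. The opponents tremble with small probability and may have persistent private information about their payoffs. If the patient player can win them over one at a time, then in every Nash equilibrium he obtains approximately the highest payoff compatible with their individual rationality. This condition is vacuous with one opponent. It holds with any number of opponents if he can make large enough payments, or if he controls access to an activity in which each of them can secure a gain. If instead some opponents have enough power over one another, no set of commitment types prevents them from ignoring him.

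\bigskip

The people before whom a reputation is built often have lasting relationships with one another. In the machine shop studied by Roy (1952), operators held output below informal quotas, feared that higher output would lead to lower piece rates, and put pressure on colleagues who worked too fast. A manager in such a shop may convince everyone that he will pay what he promises and still fail to raise output, because a worker who responds to the promise must answer to her coworkers. A buyer with a few regular suppliers, or a regulator of a concentrated industry, has the same difficulty.

For a single long-lived opponent, the theory gives a sharp prediction. Suppose the opponent is patient, her actions are slightly noisy, and the player who builds the reputation is much more patient still. Then in every equilibrium he gets approximately the best feasible payoff that leaves her with her minmax value (Aoyagi 1996; Celentani, Fudenberg, Levine, and Pesendorfer 1996). We study whether this conclusion survives with two or more opponents. The existing argument does not apply. It shows that the opponents come to expect a particular commitment strategy, but against a fixed strategy they still play a repeated game among themselves, and that game typically has many equilibria.

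Theorem \ref{T1} extends the conclusion to any number of opponents, provided that the stage game has a \emph{chain of command}. This means that the opponents can be ordered so that the patient player, helped by those who come earlier, can both reward and punish the next one, whatever the later ones do. The theorem allows the opponents to have private and correlated payoff types. It determines the limit payoff exactly, and that payoff is what he would get if he knew their types.

The main step is to design a commitment strategy that leaves the opponents with essentially one way to play. The patient player first secures obedience by holding responsible only the earliest opponent in the chain who disobeys. This may leave the opponents large rents, so he uses it for only a small fraction of the time. Its role is to give the infinite horizon game an endpoint at which continuation payoffs are pinned down. Backward induction from that endpoint then forces the outcome he wants. A relative entropy bound shows that the opponents can doubt this strategy only for a limited time.

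Some condition on the game is needed. Theorem \ref{T2} identifies an open set of games in which a group of opponents can cancel all of the patient player's incentives, whatever the commitment types and however patient he is. When his instrument is a capped payment to each opponent, the two theorems give the exact threshold on the caps above which reputation always works (Corollary \ref{C1}). There are also games that satisfy neither theorem's hypothesis, and we do not determine the payoff in those games.

\paragraph{Related Literature:} Fudenberg and Levine (1989, 1992) prove the basic reputation bound against short-run opponents. Schmidt (1993) and Cripps, Schmidt, and Thomas (1996) show that it weakens against a long-lived opponent, who may fear punishments that are never tested. Aoyagi (1996) and Celentani et al.\ (1996) remove this fear with trembles and imperfect monitoring, and Evans and Thomas (1997) do so with punishments of increasing length. All of these results on long-lived opponents concern one opponent. With one opponent, our contribution is to allow her private payoff types. Our monitoring structure is more special than that of Celentani et al.

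Less is known about several long-lived opponents. In Fudenberg and Kreps (1987) they play separate contests against the central player, and in Celentani and Pesendorfer (1996) they are small and anonymous, so that they cannot discipline one another. Kuvalekar and Sanktjohanser (2026) study reputational bargaining among three players. H\"orner, Lovo, and Tomala (2011) study reputation with many players but restrict attention to belief-free equilibria. Closest to our question is a working paper by Ghosh, which shows that the one-opponent conclusion can fail with several opponents under perfect monitoring. To our knowledge, Theorem \ref{T1} is the first result that gives the full reputation payoff in all Nash equilibria against several long-lived opponents who interact directly. Theorem \ref{T2} shows that noise alone is not enough for this.

Our proofs borrow several tools. The entropy bound is due to Gossner (2011), and as in Kalai and Lehrer (1993) we apply learning to all of the other players at once. Celentani et al.\ (1996) and Fudenberg, Gao, and Pei (2022) use full support to turn accurate forecasts into accurate conditional forecasts, and the honest type in Section \ref{S4} is adapted from the latter paper. Ranking agents in order to obtain a unique outcome appears in Segal (2003), Winter (2004), and Sychrovsk\'y, Desai, and Loebl (2023), and penalizing the first deviator appears in Abreu and Matsushima (1992). We use the player-specific punishments of Fudenberg and Maskin (1986) and Abreu, Dutta, and Smith (1994). We support them by a terminal phase, as Beno\^it and Krishna (1985) do, and Smith (1995) already gains leverage over players one at a time in such a phase. Those papers construct one equilibrium, whereas we must control all of them. Theorem \ref{T2} uses the indifference construction of Piccione (2002) and Ely and V\"alim\"aki (2002).

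\section{Example: Two Workers and a Capped Bonus}\label{S1}

A firm employs two long-lived workers. In each period the firm chooses a bonus $z_i\in\{0,b\}$ for each worker $i$. At the same time, worker $i$ chooses her effort $e_i\in\{0,1\}$ and whether to help her colleague, $h_i\in\{0,1\}$. Payoffs are
\[
u_0=e_1+e_2-z_1-z_2,\qquad u_i=z_i+h_j-ce_i\quad (j\neq i),
\]
where $0<c<\min\{1,b\}$. Every player's minmax payoff is $0$. The firm's best outcome is that both workers exert effort and receive no bonus. This gives the firm $2$, and it is individually rational for the workers if they help each other. The workers tremble with small probability, they are patient, and the firm is much more patient than they are.

\paragraph{One Worker Benchmark:} Suppose there is a single worker, who receives no help. The bonus exceeds the cost of effort, so the firm can build a reputation for paying it just often enough to make effort worthwhile. It gets about $1-c$ in every equilibrium, which is the entire surplus.

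\paragraph{A Small Bonus:} Now suppose there are two workers and $b<1$. The bonus still covers the cost of effort, but it is worth less than a colleague's help. Each worker can therefore respond to any bonus her colleague receives by withdrawing exactly enough future help to cancel it. If both do so, neither cares what the firm does, and neither exerts effort. This is an equilibrium even if the workers are almost certain that the firm is committed, and the firm gets about $0$.

\paragraph{A Large Bonus:} Suppose $b>1$, and consider a regime in which the firm pays both workers, asks them to help each other, and demands no effort. If worker 1 disobeys, she is never paid again. If only worker 2 disobeys, the firm stops paying her and from then on pays worker 1 to withhold help. Worker 1 gets at least about $b$ by always obeying and at most about $1$ by disobeying, so she obeys. Given that, worker 2 gets at most about $0$ by disobeying, so she obeys too.

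This regime is expensive, but play in it is unique, and remains so when the firm adjusts its terms slightly. The firm can therefore schedule the regime for a distant date and use these adjustments to reward and punish earlier conduct. Theorem \ref{T1} shows that in this way it gets about $2$ in every equilibrium. Thus its worst equilibrium payoff jumps from $0$ to $2$ as $b$ crosses $1$, although it almost never pays the bonus.

\section{Baseline Model}\label{S2}

Player $0$ (he) interacts with opponents $1,\dots,n$ (she) in periods $t=0,1,\dots$. Each player $i$ has a finite action set $A_i$ and a discount factor $\delta_i\in(0,1)$. Let $A=A_0\times\dots\times A_n$ and $M=\sum_{i\geq1}|A_i|$.

Before play begins, a profile $\theta=(\theta_1,\dots,\theta_n)$ is drawn from a finite set $\Theta$ according to a full support distribution $p$, and opponent $i$ privately learns $\theta_i$. Stage payoffs are $u_0(a)$ and $u_i(\theta_i,a)$. We extend them linearly to distributions and, except in examples, rescale them to lie in $[0,1]$. Players maximize expected discounted average payoffs.

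Each period begins with cheap talk. Player $0$ privately sends each opponent $i$ a message in $\Theta\times(A_i\cup\{\varnothing\})$. We call its first component the \emph{label}, and we say that $i$ is \emph{instructed} if its second component is an action. All players then choose actions simultaneously, and the action profile is publicly observed. Opponent $i$'s history $h_i^t$ consists of the messages she received in periods $0,\dots,t$ and the action profiles of periods $0,\dots,t-1$. Section \ref{S4} treats the game without messages.

The opponents tremble. At every history, an opponent's behavior strategy must give each of her actions probability at least $\varepsilon$, where $0<\varepsilon<1/M$.

Player $0$ privately knows his type, which is drawn from a countable set independently of $\theta$. He is either the \emph{normal type}, who has payoff $u_0$, or a commitment type, who follows a fixed strategy. A \emph{plan} is a behavior strategy for finitely many periods that uses rational probabilities. The commitment type associated with a plan starts it afresh each time it ends. There are countably many plans, and we assume that the normal type and every plan have positive probability. These probabilities may be arbitrarily small, and other commitment types may be present.

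The solution concept is Nash equilibrium. One exists because each period's choices are finite and payoffs are discounted (Fudenberg and Levine 1983).

\section{Results}\label{S3}

Private messages let the other players correlate against an opponent, so her minmax payoff is
\[
\underline v_i(\theta_i)=\min_{\psi\in\Delta(A_{-i})}\ \max_{a_i\in A_i}u_i(\theta_i,a_i,\psi).
\]
The highest payoff of player $0$ that is compatible with individual rationality at $\theta$ is
\begin{equation}\label{vstar}
v^*(\theta)=\max\big\{u_0(\mu):\ \mu\in\Delta(A),\ u_i(\theta_i,\mu)\geq\underline v_i(\theta_i)\text{ for all }i\geq1\big\}.
\end{equation}
Our first assumption collects two conditions that are familiar from the folk theorem.

\begin{Assumption}\label{A1}
For every $\theta\in\Theta$, (i) some $\mu\in\Delta(A)$ satisfies $u_i(\theta_i,\mu)>\underline v_i(\theta_i)$ for all $i\geq1$, and (ii) no opponent's payoff function is a positive affine transformation of another opponent's.
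\end{Assumption}

A \emph{chain of command} at $\theta$ consists of a numbering of the opponents and distributions $\gamma^k\in\Delta(A_0\times\dots\times A_{k-1})$, $k=1,\dots,n$, such that
\begin{equation}\label{chain}
\min_{a_k,\dots,a_n}u_i(\theta_i,\gamma^k,a_k,\dots,a_n)\ >\ \max_{a_i,\dots,a_n}u_i(\theta_i,\gamma^i,a_i,\dots,a_n)\qquad\text{for all }1\leq i<k\leq n.
\end{equation}
Here $\gamma^k$ describes how player $0$ and the opponents who precede $k$ would punish $k$. The condition says that every opponent prefers taking part in the punishment of a later opponent to being punished herself, no matter what the remaining opponents do.

\begin{Assumption}\label{A2}
There is a chain of command at every $\theta\in\Theta$.
\end{Assumption}

The numbering may depend on $\theta$. For a given numbering, (\ref{chain}) is a finite system of strict linear inequalities in $(\gamma^1,\dots,\gamma^n)$, so it survives small changes in payoffs. With one opponent it is vacuous. With two, it asks only that for one of the opponents $i$, with $j$ the other,
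\[
\max_{\gamma\in\Delta(A_0\times A_i)}\ \min_{a_j}u_i(\theta_i,\gamma,a_j)\ >\ \min_{\alpha\in\Delta(A_0)}\ \max_{a_i,a_j}u_i(\theta_i,\alpha,a_i,a_j).
\]
In the example this inequality reads $b>1$.

\begin{Theorem}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold. For every $\eta>0$ there is $\underline\delta<1$ with the following property. For all $\delta_1,\dots,\delta_n\in(\underline\delta,1)$ there is $\overline\varepsilon>0$, and for each $\varepsilon\in(0,\overline\varepsilon)$ there is $\underline\delta_0<1$, such that if $\delta_0>\underline\delta_0$, then in every Nash equilibrium and for every $\theta\in\Theta$, the normal type's expected payoff conditional on $\theta$ is within $\eta$ of $v^*(\theta)$.
\end{Theorem}

Appendix \ref{AppA} contains the proof. It uses a single plan, which does not depend on $\delta_0$, on $\varepsilon$, or on the prior probabilities. The plan divides time into blocks, each with a long first stage and a relatively short second stage.

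In the second stage, if $k$ is the lowest-numbered opponent who disobeys, play switches to $\gamma^k$. By (\ref{chain}), opponent 1 does better by always obeying than by disobeying once, whatever the others do. Given that she obeys, the same holds for opponent 2, and so on. Continuation payoffs at the start of the second stage are therefore under player $0$'s control. In the first stage he asks for the outcome he wants and uses ordinary folk theorem punishments, again directed at the lowest-numbered opponent who disobeys. Because continuation payoffs are pinned down at the end of the stage, backward induction makes obedience the only optimal behavior throughout it.

This reasoning presumes that each opponent correctly predicts the consequences of her actions. If the normal type imitates the plan, each opponent's forecasts of her own observations are accurate in all but a bounded expected number of periods. Since she trembles, accurate forecasts of equilibrium play are also accurate forecasts of what would follow a deviation.

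Finally, player $0$ deals with private information by trial and error. He starts with the type profile that is best for him, and moves to the next one after any block whose first stage contains disobedience. An opponent cannot profit from misleading him, because he revises his demands only after a delay that is long for her and short for him.

The next lemma lists three classes of games with a chain of command. We suppress $\theta$.

\begin{Lemma}\label{L1}
Each of the following conditions implies that there is a chain of command.
\begin{enumerate}
\item \emph{Payments.} Player $0$'s action includes a freely chosen payment $z_i\in\{0,b_i\}$ to each opponent, $u_i=f_i+z_i$ where $f_i$ does not depend on the payments, and $b_i>\max f_i-\min f_i$ for all but at most one opponent.
\item \emph{Control of access.} Player $0$ has an action ``close'' under which each opponent's payoff is constant, and an action ``open'' under which each opponent has a pure action that guarantees her strictly more than that constant.
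\item \emph{No direct externalities.} Each $u_i$ depends only on $(a_0,a_i)$, and $u_i(\cdot,a_i)$ is not constant for any $a_i$.
\end{enumerate}
\end{Lemma}

In the second case the guaranteed gain can be arbitrarily small compared with what the opponents can do to one another, and no money is needed.

We now turn to games in which reputation fails. Let $\Theta$ be a singleton. Opponents $1,\dots,m$, where $2\leq m\leq n$, form a \emph{protective ring} if each member $j$ has a pair of actions $B_j=\{a_j^+,a_j^-\}$ such that, for each member $i$ and her successor $j=i+1$ (with $m+1$ read as $1$),
\begin{equation}\label{ring}
\min\{u_i(a):a_i\in B_i,\ a_j=a_j^+\}\ >\ \max\{u_i(a):a_j=a_j^-\}.
\end{equation}
This condition also survives small changes in payoffs. In the example, let $a_j^+$ be help without effort and let $a_j^-$ be neither help nor effort. Then (\ref{ring}) reads $1>b$.

\begin{Theorem}\label{T2}
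Let opponents $1,\dots,m$ form a protective ring. There are $\underline\delta<1$ and $\overline\varepsilon>0$ such that if $\delta_1,\dots,\delta_m>\underline\delta$ and $\varepsilon<\overline\varepsilon$, then for all discount factors of the other players and every prior over player $0$'s types, there is a Nash equilibrium in which the normal type's payoff is at most
\[
\max\{u_0(a):a_i\in B_i\text{ for }i=1,\dots,m\}+M\varepsilon .
\]
\end{Theorem}

Together, the theorems say how much player $0$ must be able to pay for his reputation to work regardless of how the opponents interact.

\begin{Corollary}\label{C1}
Fix positive caps $b_1,\dots,b_n$, none equal to $1$. Consider the games that satisfy Assumption \ref{A1} and in which player $0$ freely chooses payments $z_i\in\{0,b_i\}$ and $u_i=f_i+z_i$, where $f_i$ takes values in $[0,1]$ and does not depend on the payments. The conclusion of Theorem \ref{T1} holds in all of these games if and only if at most one cap is below $1$.
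\end{Corollary}

Theorem \ref{T2}, Lemma \ref{L1}, and Corollary \ref{C1} are proved in Appendix \ref{AppB}.

\section{Extensions}\label{S4}

\paragraph{No Communication:} Messages allow player $0$ to correlate the actions of some opponents without the others knowing. If he cannot talk, he can follow a deterministic schedule instead. Call an action profile for a set of players \emph{semi-pure} if player $0$ may mix and the others use pure actions. Let $\widetilde v_i(\theta_i)$ be opponent $i$'s minmax payoff when the other players are restricted to semi-pure profiles, and define $\widetilde v^*(\theta)$ as in (\ref{vstar}) with $\widetilde v_i$ in place of $\underline v_i$. A \emph{public chain of command} consists of a numbering of the opponents and finitely supported lotteries $\gamma^k$ over semi-pure profiles $\pi$ of players $0,\dots,k-1$ such that
\[
\E_{\pi\sim\gamma^k}\Big[\min_{a_k,\dots,a_n}u_i(\theta_i,\pi,a_k,\dots,a_n)\Big]>\E_{\pi\sim\gamma^i}\Big[\max_{a_i,\dots,a_n}u_i(\theta_i,\pi,a_i,\dots,a_n)\Big]\quad\text{for all }i<k.
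\]
The chains constructed in the proof of Lemma \ref{L1} are all public.

\begin{Corollary}\label{C2}
Suppose player $0$ cannot send messages, Assumption \ref{A1} holds with $\widetilde v_i$ in place of $\underline v_i$, and there is a public chain of command at every $\theta$. Then, with the quantifiers of Theorem \ref{T1}, the normal type's payoff in every Nash equilibrium is at least $\sum_\theta p(\theta)\widetilde v^*(\theta)-\eta$. If $\widetilde v_i=\underline v_i$ for all $i$, the full conclusion of Theorem \ref{T1} holds.
\end{Corollary}

The two minmax payoffs coincide when $n=1$, and they coincide in the example. The proof is in Appendix \ref{AppC}.

\paragraph{An Honest Type:} The commitment types can be replaced by one type who keeps his word, as in Fudenberg, Gao, and Pei (2022). Suppose that before period $0$, player $0$ publicly announces a plan from a finite menu. He is either normal, in which case the announcement does not bind him, or honest, in which case he must then play as the commitment type of the announced plan. Both types have positive probability and payoff $u_0$. The honest type chooses his announcement, subject to announcing each plan on the menu with probability at least $\rho>0$.

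\begin{Corollary}\label{C3}
Let Assumptions \ref{A1} and \ref{A2} hold. With the quantifiers of Theorem \ref{T1}, there is a plan, independent of $\varepsilon$ and $\delta_0$, such that if it is on the menu, then announcing it and carrying it out yields at least $\sum_\theta p(\theta)v^*(\theta)-\eta$ in every Nash equilibrium.
\end{Corollary}

The normal type therefore gets at least this amount, and the honest type gets at least this amount less $\rho$ times the size of the menu. This result is also proved in Appendix \ref{AppC}.

\appendix

\section{Proof of Theorem 1}\label{AppA}

Fix $\eta\in(0,1/2)$. We prove the theorem with $8\eta/\min_\theta p(\theta)$ in place of $\eta$, which suffices because $\eta$ is arbitrary. Whenever a profile $\theta$ is fixed, we drop it from the payoff functions and number the opponents as in its chain of command.

\paragraph{Step 1: Stage game ingredients.}

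\begin{Claim}\label{Cl1}
Fix $\theta$. There are $g\in(0,1)$ and distributions with rational probabilities $y^j,w^j\in\Delta(A)$, $\psi^j\in\Delta(A_{-j})$, and $\gamma^j\in\Delta(A_0\times\dots\times A_{j-1})$, for $j=1,\dots,n$, with the following properties. First, $u_0(y^1)>v^*(\theta)-\eta$. Second, for every opponent $i$, with $\tau_i=\max_{a_i,\dots,a_n}u_i(\gamma^i,a_i,\dots,a_n)$,
\begin{align}
u_i(x^i)&\geq\max_{a_i}u_i(a_i,\psi^i)+g&&\text{for }x\in\{y,w\},\label{c1}\\
u_i(x^j)&\geq u_i(x^i)+g&&\text{for }x\in\{y,w\}\text{ and }j\neq i,\label{c2}\\
u_i(w^j)&\geq\tau_i+g&&\text{for all }j,\label{c3}\\
\min_{a_k,\dots,a_n}u_i(\gamma^k,a_k,\dots,a_n)&\geq\tau_i+g&&\text{for }k>i.\label{c4}
\end{align}
\end{Claim}

\begin{proof}
Let $\psi^j$ attain $\underline v_j$ and let $(\gamma^k)$ be a chain of command. By Assumption \ref{A1}(i), $\underline v_n<\max_Au_n$. Mixing $\gamma^n$ with a small amount of $\psi^n$ preserves (\ref{chain}) and ensures $\tau_n<\max_Au_n$. The distribution formed by $\gamma^n$ and a best reply of opponent $n$ gives her $\tau_n$, and by (\ref{chain}) it gives each $i<n$ more than $\tau_i$. Moving a little probability to a maximizer of $u_n$ yields $\nu\in\Delta(A)$ with $u_i(\nu)>\tau_i$ for all $i$. Moreover $\tau_i\geq\underline v_i$, because $\gamma^i$ combined with fixed actions of $i+1,\dots,n$ is an element of $\Delta(A_{-i})$.

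Mixing a solution of (\ref{vstar}) with a little of the distribution in Assumption \ref{A1}(i) yields $\mu\in\Delta(A)$ with $u_0(\mu)>v^*(\theta)-\eta$ and $u_i(\mu)>\underline v_i$ for all $i$.

Let $\widehat u_j\in\mathbb R^A$ be $u_j$ minus its average over $A$. It is nonzero by Assumption \ref{A1}(i). For small $s_0>0$, subtracting $s_0\widehat u_j/\|\widehat u_j\|$ from the uniform distribution gives a distribution $\zeta^j\in\Delta(A)$. For $j\neq i$, the Cauchy--Schwarz inequality and Assumption \ref{A1}(ii) give
\[
u_i(\zeta^j)-u_i(\zeta^i)=s_0\Big(\|\widehat u_i\|-\frac{\langle\widehat u_i,\widehat u_j\rangle}{\|\widehat u_j\|}\Big)>0.
\]
Set $y^j=(1-s)\mu+s\zeta^j$ and $w^j=(1-s)\nu+s\zeta^j$. For small $s>0$, all the inequalities in the claim hold strictly with $g=0$. By continuity they hold for nearby rational distributions and some $g>0$.
\end{proof}

Since $\Theta$ is finite, we use the same $g$ for all $\theta$. By compactness there is $\kappa>0$ such that for all $\theta$ and all $\mu\in\Delta(A)$,
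\begin{equation}\label{kappa}
u_i(\theta_i,\mu)\geq\underline v_i(\theta_i)-3\kappa\ \text{ for all }i\geq1\quad\Longrightarrow\quad u_0(\mu)\leq v^*(\theta)+\eta.
\end{equation}
Let $R=\lceil4/g\rceil$, and choose $\underline\delta$ with $\underline\delta^R\geq1/2$ and $g\underline\delta/(1-\underline\delta)\geq R+n+3$. Given $\delta_1,\dots,\delta_n>\underline\delta$, choose an integer $D\geq R$ such that
\begin{equation}\label{tail}
\frac{\delta_i^{D+1}}{1-\delta_i}\leq\min\Big\{\frac14,\kappa\Big\}\qquad\text{for all }i\geq1.
\end{equation}
Writing $S_i=\sum_{s=1}^D\delta_i^s$, we then have
\begin{equation}\label{margins}
g\sum_{s=1}^R\delta_i^s\geq2\qquad\text{and}\qquad gS_i\geq R+n+2.
\end{equation}
Let $T=\lceil(n+1)D/\eta\rceil$, $L=T+(n+1)D$, and $K=\lceil|\Theta|/\eta\rceil$. Define $\overline\varepsilon$ by
\begin{equation}\label{eps}
M\overline\varepsilon=\min\Big\{\frac1{8(D+1)^2},\ \frac{\eta}{KT},\ \kappa\Big\},
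\end{equation}
and fix $\varepsilon\in(0,\overline\varepsilon)$.

\paragraph{Step 2: The plan.} The plan $\sigma^*$ consists of $K$ blocks of $L$ periods. We call the position $t\in\{0,\dots,L-1\}$ of a period within its block its \emph{date}. Each block has a label in $\Theta$, and uses the numbering of the opponents and the distributions that Claim \ref{Cl1} provides for that label. Let $x^j_t=y^j$ for $t<T$ and $x_t^j=w^j$ for $t\geq T$.

In each period the plan is in one of the following modes.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Mode & Distribution & Instructed opponents\\
\hline
Track $j$ & $x_t^j$ & all\\
Spell $j$ & $\psi^j$ & all except $j$\\
Level $k$ & $\gamma^k$ & $1,\dots,k-1$\\
\hline
\end{tabular}
\end{center}
Player $0$ makes a fresh draw from the mode's distribution and plays his own component. He sends each opponent the block's label together with her component, or with $\varnothing$ if she has none. The \emph{offender} in a period is the lowest-numbered instructed opponent whose action differs from her instruction, if there is one.

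Each block starts in Track 1. The mode then changes as follows.
\begin{itemize}
\item If $i$ is the offender at a date $t<T$, Spell $i$ begins in the next period.
\item If $i$ is the offender at a date $t\geq T$, the next mode is Level $i$.
\item If there is no offender, the mode stays the same, except that Spell $j$ is followed by Track $j$ once it has lasted $R$ periods.
\end{itemize}
To define the labels, list $\Theta$ in weakly decreasing order of $v^*$. The first block has the first label. After a block with an offender at some date $t<T$, the plan moves to the next label on the list, if there is one. Otherwise it keeps the current label.

\paragraph{Step 3: Incentives against the plan.} Fix the true profile $\theta$ and consider a block with label $\theta$. A \emph{slot} is a pair $(t,i)$ of a date and an opponent with $t<L-iD$. Its \emph{window} is the set of dates $t,\dots,t+D$, which lies within the block. Let
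\[
G_{i,t}=\sum_{s=0}^D\delta_i^su_i(a_{t+s})\in[0,D+1].
\]
Order the slots as follows. Those with $t\geq T$ come first, in increasing order of $i$, with ties broken arbitrarily. Those with $t<T$ come next, in decreasing order of $t$ and, for each $t$, in increasing order of $i$. In the next claim the opponents' strategies need not involve trembles.

\begin{Claim}\label{Cl2}
For each slot $(t,i)$ there is a number $X$ with the following property. Condition on any history of all players, up to and including the messages of date $t$, at which $i$ is instructed. Suppose player $0$ follows $\sigma^*$, and the opponents use any strategies under which, within the window, all instructions in slots that precede $(t,i)$ are followed. Then $\E[G_{i,t}]\leq X$ if $i$ violates her instruction at date $t$, and $\E[G_{i,t}]\geq X+1$ if she follows all her instructions in the window.
\end{Claim}

\begin{proof}
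An opponent who is not instructed learns nothing about the current draw. Given the past, her action is therefore independent of that draw.

\emph{Case $t\geq T$.} Since $t+D<L-(i-1)D$, every pair $(s,j)$ with $j<i$ and $s$ in the window is a preceding slot. So opponents $1,\dots,i-1$ follow their instructions throughout the window. If $i$ violates hers at date $t$, she is the offender, and the mode is Level $i$ for the rest of the window. Hence $\E[G_{i,t}]\leq1+\tau_iS_i$. Let $X$ be this bound.

If $i$ follows her instructions, every offender in the window has a number above $i$. At date $t$ she is instructed, so the mode is not a Level $k\leq i$. Thus every mode in the window is a Track, a Spell, or a Level $k>i$. No new Spell is triggered, so at most $R$ periods are spent in a Spell. At most $n$ periods have an offender, because each offense after the first strictly lowers the Level. In a Track or Level period after $t$, consider the profile formed by the draw and the actions of the opponents who are not instructed. By (\ref{c3}) and (\ref{c4}) it gives $i$ a conditional expected payoff of at least $\tau_i+g$, and it is the actual profile unless there is an offender. Since payoffs lie in $[0,1]$ and $\tau_i+g\leq1$, (\ref{margins}) gives
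\[
\E[G_{i,t}]\geq(\tau_i+g)S_i-R-n\geq\tau_iS_i+2=X+1.
\]

\emph{Case $t<T$.} Since $t+D<T+D=L-nD$, every pair $(s,j)$ with $t<s\leq t+D$ is a preceding slot, and so is $(t,j)$ for $j<i$. Thus there is no offender after date $t$ in the window, and no opponent numbered below $i$ offends at date $t$. Let $X_j=\sum_{s=1}^D\delta_i^su_i(x^j_{t+s})$ and $X=X_i-1$.

If $i$ violates her instruction, Spell $i$ is played for $R$ periods and is followed by Track $i$. By (\ref{c1}) and (\ref{margins}),
\[
\E[G_{i,t}]\leq1+X_i-g\sum_{s=1}^R\delta_i^s\leq X.
\]
If $i$ follows her instruction, she is not the offender, and the mode at date $t$ is not Spell $i$ because she is instructed. So the mode at date $t+1$ is either Track $i$, or Track $j$ or Spell $j$ for some $j\neq i$. In the first case her expected payoff over the window is at least $X_i$. In the other cases it is at least $X_j-R\geq X_i+gS_i-R\geq X_i$, by (\ref{c2}) and (\ref{margins}). Hence $\E[G_{i,t}]\geq X+1$.
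\end{proof}

\paragraph{Step 4: Learning.} Fix $\delta_0$ and a Nash equilibrium, and let $P$ be the distribution it induces over types and plays. Fix $\theta$ and a type $\omega$ of player $0$, either $\sigma^*$ or the normal type. Let
\[
q=P(\omega,\theta)>0,\qquad Q=P(\cdot\mid\omega,\theta),\qquad P_i=P(\cdot\mid\theta_i).
\]
In this step $t$ denotes calendar time. Let $\Delta_{i,t}$ be the total variation distance between the distributions of $h_i^{t+D+1}$ conditional on $h_i^t$ under $Q$ and under $P_i$.

Let $H_t$ be the relative entropy of the $Q$-distribution of $h_i^t$ with respect to its $P_i$-distribution. Since $P_i\geq qQ$, we have $0\leq H_t\leq\log(1/q)$. By the chain rule and Pinsker's inequality, $2\E_Q[\Delta_{i,t}^2]\leq H_{t+D+1}-H_t$. Summing over $t$ and applying the Cauchy--Schwarz inequality gives, for every $N$,
\begin{equation}\label{merge}
\sum_{t<N}\E_Q[\Delta_{i,t}]\leq\sqrt{\tfrac12N(D+1)\log(1/q)}.
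\end{equation}

\paragraph{Step 5: Obedience in equilibrium.} Let $\omega=\sigma^*$. Fix a block, and index its periods by their dates. Say that slot $(t,i)$ is \emph{defiant} if the block's label is $\theta$, opponent $i$ is instructed at date $t$, and her equilibrium strategy puts probability more than $\varepsilon$ on some action other than her instruction. Under $Q$, this event is determined by her own history.

\begin{Claim}\label{Cl3}
There is a constant $C$, which depends only on $n$, $D$, $L$, and $\varepsilon$, such that for every block
\[
Q(\text{some slot of the block is defiant})\leq C\sum_{i=1}^n\sum_{t=0}^{L-1}\E_Q[\Delta_{i,t}].
\]
\end{Claim}

\begin{proof}
Fix a slot $(t,i)$ and a history $h$ of opponent $i$ with $Q(h)>0$ at which the slot is defiant. Let $r$ be her instruction, let $a\neq r$ be an action with probability more than $\varepsilon$, and write $G=G_{i,t}$. Consider two ways of continuing from $h$. Under $s^-$ she plays $a$ and then uses her equilibrium strategy. Under $s^+$ she plays $r$, puts the largest admissible probability on her instruction whenever she is instructed later in the window, and otherwise uses her equilibrium strategy.

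Since $P_i(h)>0$, her equilibrium continuation at $h$ is optimal under $P_i$. She could shift probability from $a$ to $r$, so $s^-$ is at least as good as playing $r$ and then continuing with her equilibrium strategy. She plays $r$ with positive probability, so that continuation is in turn at least as good as $s^+$. By (\ref{tail}), the periods after the window account for at most $1/4$ of the difference in her discounted sum of payoffs. Therefore
\begin{equation}\label{opt}
\E_{P_i}^{s^+}[G\mid h]-\E_{P_i}^{s^-}[G\mid h]\leq\tfrac14 .
\end{equation}

Conditional on $h$, the distribution of play through the window under $s^\pm$ has a density with respect to its equilibrium distribution. This density is the product, over the window, of the probability that $s^\pm$ gives her realized action divided by the probability that her equilibrium strategy gives it. It is the same under $P_i$ and under $Q$, it depends only on what she observes, and it is at most $\Lambda=\varepsilon^{-(D+1)}$. Its product with $G$ is a function of her observations with values in $[0,\Lambda(D+1)]$. So (\ref{opt}) implies
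\begin{equation}\label{up}
\E_Q^{s^+}[G\mid h]-\E_Q^{s^-}[G\mid h]\leq\tfrac14+2\Lambda(D+1)\Delta_{i,t}(h).
\end{equation}

We next bound the same difference from below. Let $F$ be the event that some slot that precedes $(t,i)$ and has its date in the window is defiant. By the bound on the density, $F$ has conditional probability at most $\Lambda Q(F\mid h)$ under either of $s^\pm$. Modify the opponents' strategies within the window so that instructions in preceding slots are followed for sure. In the case of $s^+$, also let $i$ follow all of her instructions in the window for sure. The original and modified processes can be coupled so that they agree until one of these instructions is violated in the original process. Such a violation requires either $F$ or a departure from an instruction that has the largest admissible probability. So the two processes differ with probability at most $\Lambda Q(F\mid h)+(D+1)M\varepsilon$. Claim \ref{Cl2} applies to the modified processes. Using (\ref{eps}), we obtain
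\begin{equation}\label{down}
\E_Q^{s^+}[G\mid h]-\E_Q^{s^-}[G\mid h]\geq1-2(D+1)\big[\Lambda Q(F\mid h)+(D+1)M\varepsilon\big]\geq\tfrac34-2\Lambda(D+1)Q(F\mid h).
\end{equation}

Let $C_0=4\Lambda(D+1)$. By (\ref{up}) and (\ref{down}), $1\leq C_0[\Delta_{i,t}(h)+Q(F\mid h)]$ at every such $h$. Let $d_k$ be the $Q$-probability that the $k$th slot in our order is defiant, and let $\beta_k=\E_Q[\Delta_{i,t}]$ for that slot. Taking expectations gives
\[
d_k\leq C_0\Big(\beta_k+\sum_{l<k}d_l\Big).
\]
By induction, $\sum_{l\leq k}d_l\leq(1+C_0)^k\sum_{l\leq k}\beta_l$. There are at most $nL$ slots, so the claim holds with $C=(1+C_0)^{nL}$.
\end{proof}

\paragraph{Step 6: The lower bound.} Keep $\omega=\sigma^*$, and call each execution of the plan a \emph{run}. Let $\xi_r$ be the $Q$-probability that run $r$ contains a defiant slot. By Claim \ref{Cl3} and (\ref{merge}), $\sum_{r<N}\xi_r\leq C_1\sqrt N$ for all $N$, where $C_1$ depends neither on $\delta_0$ nor on the equilibrium.

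Let $E_r$ be the event that some block of run $r$ has label $\theta$ and an offender before date $T$. Every pair $(t,i)$ with $t<T$ is a slot, so $Q(E_r)\leq\xi_r+KTM\varepsilon\leq\xi_r+\eta$.

Call a period \emph{regular} if its date is below $T$, its block has had no offender so far, and its label is $\theta$ or comes before $\theta$ on the list. Outside $E_r$, the label never moves past $\theta$, and fewer than $|\Theta|$ blocks of the run have an offender before date $T$. The fraction of regular periods in the run is then at least
\[
\frac{(K-|\Theta|)T}{KL}\geq(1-\eta)^2\geq1-2\eta .
\]
So the expected fraction of regular periods is at least $1-3\eta-\xi_r$.

Whether a period is regular is determined before that period's draw. In a regular period the mode is Track 1, so by Claim \ref{Cl1} and the ordering of the labels, the drawn profile gives player $0$ an expected payoff of at least $\max\{v^*(\theta)-\eta,0\}$. The drawn profile is played in all regular periods of a block except at most one, and $1/L\leq\eta$. Hence player $0$'s expected average payoff in run $r$ is at least $v^*(\theta)-5\eta-\xi_r$.

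Let $\overline u_N$ be his expected average payoff under $Q$ in the first $N$ periods. We have shown that $\overline u_N\geq v^*(\theta)-5\eta-o(1)$ as $N\to\infty$, uniformly over $\delta_0$ and the equilibrium. His discounted payoff equals
\begin{equation}\label{abel}
(1-\delta_0)^2\sum_{N\geq1}N\delta_0^{N-1}\,\overline u_N .
\end{equation}
The weights in (\ref{abel}) sum to one, and their mass on any finite set vanishes as $\delta_0\to1$. So for $\delta_0$ close enough to $1$, the strategy of type $\sigma^*$ earns at least $v^*(\theta)-6\eta$ conditional on each $\theta$, in every equilibrium.

Let $U(\theta)$ be the normal type's equilibrium payoff conditional on $\theta$. He can imitate type $\sigma^*$, and his type is independent of $\theta$. Therefore
\begin{equation}\label{lower}
\sum_\theta p(\theta)U(\theta)\geq\sum_\theta p(\theta)v^*(\theta)-6\eta .
\end{equation}

\paragraph{Step 7: The upper bound.} Now let $\omega$ be the normal type, and define $G_{i,t}$ as above for every calendar time $t$. By the minmax theorem, opponent $i$ has a mixed action that guarantees $\underline v_i$ against every profile of the other players. Playing it with trembles guarantees $\underline v_i-M\varepsilon$ in every period. Her equilibrium continuation is optimal at every history of positive probability, so by (\ref{tail}) and (\ref{eps}),
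\[
(1-\delta_i)\E_{P_i}[G_{i,t}\mid h_i^t]\geq\underline v_i-2\kappa .
\]
Since $(1-\delta_i)G_{i,t}\in[0,1]$, it follows that $(1-\delta_i)\E_Q[G_{i,t}]\geq\underline v_i-2\kappa-\E_Q[\Delta_{i,t}]$. In addition,
\[
\sum_{t<N}(1-\delta_i)G_{i,t}\leq\sum_{t<N}u_i(a_t)+D.
\]
Let $\mu_N\in\Delta(A)$ be the expected frequency of action profiles under $Q$ in the first $N$ periods. By (\ref{merge}) there is $N_0$, independent of $\delta_0$ and of the equilibrium, such that $u_i(\mu_N)\geq\underline v_i-3\kappa$ for all $i\geq1$ and $N\geq N_0$. Then $u_0(\mu_N)\leq v^*(\theta)+\eta$ by (\ref{kappa}). Formula (\ref{abel}) now gives $U(\theta)\leq v^*(\theta)+2\eta$ for every $\theta$ when $\delta_0$ is close enough to $1$.

Combining these upper bounds with (\ref{lower}) gives $p(\theta)[U(\theta)-v^*(\theta)]\geq-8\eta$ for every $\theta$. This completes the proof. \qed

\section{Proofs of Theorem 2, Lemma 1, and Corollary 1}\label{AppB}

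\paragraph{Proof of Theorem 2:} For each member $j$ and each $x\in\{+,-\}$, let $\alpha_j^x$ put probability $\varepsilon$ on every action other than $a_j^x$ and the rest on $a_j^x$. For a member $i$ with successor $j$, choose $V_i^-<V_i^+$ strictly between the two sides of (\ref{ring}), and define
\[
\phi_i^+(a_{-j})=u_i(\alpha_j^+,a_{-j})+\mathbf 1\{a_i\notin B_i\}-\varepsilon|A_i\setminus B_i|,\qquad\phi_i^-(a_{-j})=u_i(\alpha_j^-,a_{-j}).
\]
Payoffs lie in $[0,1]$ and $V_i^+<1$. So for all small $\varepsilon$, (\ref{ring}) gives $0\leq\phi_i^-\leq V_i^-$ and $V_i^+\leq\phi_i^+\leq2$. Let
\[
W_i^x(a_{-j})=V_i^x+\frac{1-\delta_i}{\delta_i}\big(V_i^x-\phi_i^x(a_{-j})\big).
\]
When $\delta_i$ is close to $1$, $W_i^x$ takes values in $[V_i^-,V_i^+]$, uniformly over small $\varepsilon$.

Member $j$ ignores all messages and keeps a private state $x_t\in\{+,-\}$, with $x_0=+$. In state $x$ she plays $\alpha_j^x$. After observing $a_{-j}$, she moves to state $+$ with probability $(W_i^x(a_{-j})-V_i^-)/(V_i^+-V_i^-)$, and to state $-$ otherwise. By Kuhn's theorem this is equivalent to a behavior strategy, which gives every action probability at least $\varepsilon$.

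Whatever strategies the players other than $j$ use,
\[
\E[V_i^{x_t}]=(1-\delta_i)\E[\phi_i^{x_t}(a_{-j,t})]+\delta_i\E[V_i^{x_{t+1}}].
\]
Given the past and $x_t$, the action $a_{j,t}$ has distribution $\alpha_j^{x_t}$ and is independent of $a_{-j,t}$. Summing over $t$ therefore shows that $i$'s payoff is
\[
V_i^+-(1-\delta_i)\sum_{t\geq0}\delta_i^t\,\E\Big[\mathbf 1\{x_t=+\}\big(\mathbf 1\{a_{i,t}\notin B_i\}-\varepsilon|A_i\setminus B_i|\big)\Big].
\]
Because of trembles, each expectation in this sum is nonnegative. Each is zero under $i$'s own two-state strategy, which puts probability exactly $\varepsilon$ on every action outside $B_i$. So every member's strategy is optimal, whatever the players outside the ring do.

Hold the members' strategies fixed, and let the normal type and the remaining opponents play a Nash equilibrium of the resulting game. This gives a Nash equilibrium of the original game. In each period, the probability that some member $i$ plays outside $B_i$ is at most $M\varepsilon$, which gives the payoff bound. \qed

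\paragraph{Proof of Lemma 1:} \emph{Payments.} Give number $n$ to the exceptional opponent, if there is one. Let $\gamma^k$ be any pure profile in which every opponent except $k$ is paid. For $i<k$, the left side of (\ref{chain}) is at least $\min f_i+b_i$ and the right side is at most $\max f_i$.

\emph{Control of access.} Let $c_i$ be $i$'s payoff under ``close'', and let $d\in(0,1]$ be a common lower bound on the guaranteed gains under ``open''. Under $\gamma^k$, let opponents $1,\dots,k-1$ take their guaranteeing actions, and let player $0$ open with probability $(d/2)^{n-k}$ and close otherwise. For $i<k$, the left side of (\ref{chain}) is at least $c_i+d(d/2)^{n-k}\geq c_i+2(d/2)^{n-i}$. The right side is at most $c_i+(d/2)^{n-i}$.

\emph{No direct externalities.} Choose a nondegenerate segment in $\Delta(A_0)$ along which none of the finitely many affine functions $u_i(\cdot,a_i)$ is constant. It contains a nondegenerate closed segment $I_1$ on which each opponent has a fixed pure best reply. Let $I_{k+1}$ be the middle third of $I_k$, and let $\alpha^k$ be the endpoint of $I_k$ that is worse for opponent $k$ when she best replies. Let $\gamma^k$ consist of $\alpha^k$ and the best replies of opponents $1,\dots,k-1$. For $i<k$, the point $\alpha^k$ lies in the relative interior of $I_i$, so $i$'s best reply payoff is strictly higher at $\alpha^k$ than at $\alpha^i$. This is (\ref{chain}). \qed

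\paragraph{Proof of Corollary 1:} Sufficiency follows from Theorem \ref{T1} and the first part of Lemma \ref{L1}. For necessity, suppose $b_1,b_2<1$, and choose $c\in(0,1/2)$ with $\max\{b_1,b_2\}+c<1$. Let $\Theta$ be a singleton. Opponents 1 and 2 choose effort and help as in Section \ref{S1}, with $f_i=(1-c)h_j+c(1-e_i)$. Every other opponent has one action and $f_i=0$. Let $u_0=e_1+e_2-\sum_iz_i$.

The minmax payoffs are $c$ for opponents 1 and 2, and $0$ for the rest. Assumption \ref{A1} holds, because paying everyone while 1 and 2 help each other is strictly individually rational, and $z_i$ affects no opponent but $i$. Effort and help without payments give opponents 1 and 2 a payoff of $1-c>c$, so $v^*=2$. These two opponents form a protective ring, with $B_i$ consisting of the two actions without effort, since (\ref{ring}) reads $1>b_i+c$. By Theorem \ref{T2}, for patient opponents, small $\varepsilon$, and every $\delta_0$, there is an equilibrium in which the normal type gets at most a constant times $\varepsilon$. \qed

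\section{Proofs of Corollaries 2 and 3}\label{AppC}

\paragraph{Proof of Corollary 2:} We list the changes to Appendix \ref{AppA}. In Claim \ref{Cl1}, replace $\underline v_i$ and $v^*$ by $\widetilde v_i$ and $\widetilde v^*$, let $\psi^j$ be a semi-pure minmax profile, and let $(\gamma^k)$ be a public chain. In the definition of $\tau_i$ and in (\ref{c4}), take the maximum and the minimum inside the expectation over $\pi$. The proof of the claim is unchanged, except that opponent $n$ now best replies to each $\pi$ separately.

Let $Z$ be a common denominator of the lotteries $y^j$, $w^j$, and $\gamma^k$ for all $\theta$. Replace each lottery by a deterministic sequence, indexed by the date, that has period $Z$ and the same frequencies. In each period, player $0$ uses his possibly mixed action in the scheduled profile, and an opponent's instruction is her action in that profile. Labels, modes, and instructions are now functions of the public history, so every opponent can compute them without messages.

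A sequence in $[-1,1]$ with period $Z$ and mean zero has a sum of absolute value at most $Z$ over any interval. By summation by parts, the same is true after weighting by a decreasing sequence in $[0,1]$. In each payoff bound in Claim \ref{Cl2}, the Track and Level periods after date $t$ form at most $n+1$ intervals, on each of which one schedule is in use. Each bound therefore changes by at most $(n+1)Z$. So Claim \ref{Cl2} holds, with $X$ raised by $(n+1)Z$, once both right sides of (\ref{margins}) are raised by $2(n+1)Z$. This can be arranged by increasing $R$ and then $\underline\delta$, because $Z$ is fixed before they are chosen.

Steps 4 and 5 are unchanged. In Step 6, the regular periods of a block form an interval, so the schedule costs player $0$ at most $Z$ more per block. Taking $T\geq Z/\eta$ limits the additional loss to $\eta$ per period. This proves the lower bound. Step 7 does not use messages, so the last assertion follows as before. \qed

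\paragraph{Proof of Corollary 3:} Take the plan $\sigma^*$ of Appendix \ref{AppA} and include the announcement in every history. In Step 4, let $Q$ be the equilibrium distribution conditional on $\theta$ and on player $0$ being honest and announcing $\sigma^*$. If $\pi_0$ is the probability of the honest type, this event has probability at least $q=\pi_0\rho\,p(\theta)$ in every equilibrium. Hence $P_i\geq qQ$, and (\ref{merge}) holds. Conditional on $\theta$, either type generates the distribution of play $Q$ by announcing $\sigma^*$ and carrying it out. Steps 5 and 6 then give the bound. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Abreu, D., P. Dutta, and L. Smith (1994). The folk theorem for repeated games: A NEU condition. \emph{Econometrica} 62.

Abreu, D., and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica} 60.

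Aoyagi, M. (1996). Reputation and dynamic Stackelberg leadership in infinitely repeated games. \emph{Journal of Economic Theory} 71.

Beno\^it, J.-P., and V. Krishna (1985). Finitely repeated games. \emph{Econometrica} 53.

Celentani, M., D. Fudenberg, D. Levine, and W. Pesendorfer (1996). Maintaining a reputation against a long-lived opponent. \emph{Econometrica} 64.

Celentani, M., and W. Pesendorfer (1996). Reputation in dynamic games. \emph{Journal of Economic Theory} 70.

Cripps, M., K. Schmidt, and J. Thomas (1996). Reputation in perturbed repeated games. \emph{Journal of Economic Theory} 69.

Ely, J., and J. V\"alim\"aki (2002). A robust folk theorem for the prisoner's dilemma. \emph{Journal of Economic Theory} 102.

Evans, R., and J. Thomas (1997). Reputation and experimentation in repeated games with two long-run players. \emph{Econometrica} 65.

Fudenberg, D., Y. Gao, and H. Pei (2022). A reputation for honesty. \emph{Journal of Economic Theory} 204. arXiv:2011.07159.

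Fudenberg, D., and D. Kreps (1987). Reputation in the simultaneous play of multiple opponents. \emph{Review of Economic Studies} 54.

Fudenberg, D., and D. Levine (1983). Subgame-perfect equilibria of finite- and infinite-horizon games. \emph{Journal of Economic Theory} 31.

Fudenberg, D., and D. Levine (1989). Reputation and equilibrium selection in games with a patient player. \emph{Econometrica} 57.

Fudenberg, D., and D. Levine (1992). Maintaining a reputation when strategies are imperfectly observed. \emph{Review of Economic Studies} 59.

Fudenberg, D., and E. Maskin (1986). The folk theorem in repeated games with discounting or with incomplete information. \emph{Econometrica} 54.

Ghosh, S. Multiple opponents and the limits of reputation. Working paper.

Gossner, O. (2011). Simple bounds on the value of a reputation. \emph{Econometrica} 79.

H\"orner, J., S. Lovo, and T. Tomala (2011). Belief-free equilibria in games with incomplete information: Characterization and existence. \emph{Journal of Economic Theory} 146.

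Kalai, E., and E. Lehrer (1993). Rational learning leads to Nash equilibrium. \emph{Econometrica} 61.

Kuvalekar, A., and A. Sanktjohanser (2026). Reputational spillovers. arXiv:2604.08616.

Piccione, M. (2002). The repeated prisoner's dilemma with imperfect private monitoring. \emph{Journal of Economic Theory} 102.

Roy, D. (1952). Quota restriction and goldbricking in a machine shop. \emph{American Journal of Sociology} 57.

Schmidt, K. (1993). Reputation and equilibrium characterization in repeated games with conflicting interests. \emph{Econometrica} 61.

Segal, I. (2003). Coordination and discrimination in contracting with externalities: Divide and conquer? \emph{Journal of Economic Theory} 113.

Smith, L. (1995). Necessary and sufficient conditions for the perfect finite horizon folk theorem. \emph{Econometrica} 63.

Sychrovsk\'y, D., S. Desai, and M. Loebl (2023). Rule enforcing through ordering. arXiv:2303.17971.

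Winter, E. (2004). Incentives and discrimination. \emph{American Economic Review} 94.

\endgroup
\end{document}
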